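\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dbl}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title[Large-degree limits of Severi and Hurwitz cycles]{Large-degree limits of Severi and Hurwitz cycles in the moduli space of curves}
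\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear sections of Severi varieties and of Hurwitz spaces define cycles on $\Mbar_g$.
We determine the behavior of their virtual classes in fixed genus as the degree tends to infinity.
In each codimension, both sequences converge, after rescaling, to the corresponding component of $\exp(\sum_j\kappa_j/j)$.
In dimension one, we prove the same statement for the actual families, which are the sweeping curves of Fedorchuk and of Harris--Morrison type.
Their slopes therefore have a common limit.
We express it through the Painlev\'e~I recursion and show that it equals $42/g+O(g^{-2})$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

An abstract curve can be presented as a branched cover of the line or as a nodal plane curve. For large degree $d$, the resulting Hurwitz spaces and Severi varieties dominate $\Mbar_g$, so their linear sections give cycles passing through a general point. The one-dimensional sections bound the slopes of effective divisors from below. Harris--Morrison~\cite{HM90} introduced this method for branched covers, and Fedorchuk~\cite{Fed07} carried it out for plane curves. Their slopes are given by counts of factorizations and by a recursion of Caporaso--Harris type, respectively. These can be evaluated for given $g$ and $d$, but do not reveal how the classes vary with $d$. We refer to~\cite{CFM13} for a survey.

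More is known about the zero-dimensional sections. Goulden--Jackson--Vakil~\cite{GJV01} proved that the generating series of simple Hurwitz numbers in genus $g\geq2$ is rational in the tree function, and Zvonkine~\cite{Zvo04} related their growth to two-dimensional gravity. Di Francesco--Itzykson~\cite{DI95} predicted the same critical exponent for Severi degrees. Guzzetti~\cite{Guz05} studied the singularity of the genus-zero potential of $\bbP^2$, and Guo--Tian~\cite{GT16} established the asymptotics in genus zero and one. Guo--Xu--Zhang~\cite{GXZ26} recently obtained a polynomial structure and a pure-gravity limit for the potentials of local curves. On the side of divisors, Pandharipande~\cite{Pan12} bounded the slope of $\Mbar_g$ below by $60/(g+4)$, and Bakker--Grushevsky~\cite{BG26} proved that it has order $(\log g)^{-2}$.

In this paper, we study the sections of positive dimension as classes on $\Mbar_g$. Each of them lies in a cohomology group of large rank, so its direction is in question as well as its size. We show that the direction has a limit, that the limit is the same for $\bbP^1$ and $\bbP^2$, and that it is an explicit polynomial in the kappa classes.

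The results have three limitations. The genus is fixed while $d\to\infty$, so we do not treat the range in which $d$ is proportional to $g$. In dimension at least two, our statements concern virtual cycles. Finally, the limiting slope measures what these two constructions yield, and it does not improve the known bounds for the slope of $\Mbar_g$.

\subsection{Main results}
Fix $g\geq2$ and $0\leq k\leq 3g-3$. On $\Mbar_{g,0}(\bbP^2,d)$, let $A$ be the class of the divisor of maps whose image contains a given point. On $\Mbar_{g,0}(\bbP^1,d)$, let $A$ be the class of the divisor of maps whose branch divisor~\cite{FP02} contains a given point. With $\st$ the stabilization map, we set
\[
\begin{aligned}
\sfS^k_{g,d}&\coloneqq\st_*\bigl(A^{n_{\sfS}}\frown[\Mbar_{g,0}(\bbP^2,d)]^{\mathrm{vir}}\bigr),& n_{\sfS}&\coloneqq3d-2g+2+k,\\
\sfH^k_{g,d}&\coloneqq\st_*\bigl(A^{n_{\sfH}}\frown[\Mbar_{g,0}(\bbP^1,d)]^{\mathrm{vir}}\bigr),& n_{\sfH}&\coloneqq2d-g+1+k.
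\end{aligned}
\]
Both classes lie in $H^{2k}(\Mbar_g,\bbQ)$. Summing over the degrees for which the exponent is nonnegative, we put
\[
\calS^k_g\coloneqq\sum_{d}\frac{Q^d}{n_{\sfS}!}\,\sfS^k_{g,d},\qquad
\calH^k_g\coloneqq\sum_{d}\frac{Q^d}{n_{\sfH}!}\,\sfH^k_{g,d}.
\]
The limiting classes $\sfK_k\in H^{2k}(\Mbar_g,\bbQ)$ are defined by
\[
\sum_{k\geq0}\sfK_k\coloneqq\exp\Bigl(\sum_{j\geq1}\frac{\kappa_j}{j}\Bigr).
\]

Our first result describes the singularities of the two series. Let $N_{g,d}$ be the number of irreducible plane curves of degree $d$ and geometric genus $g$ through $3d+g-1$ general points. We write $Q=e^x$, use primes for $x$-derivatives, and set
\[
\Phi\coloneqq\sum_{d\geq1}\frac{N_{0,d}\,Q^d}{(3d-1)!},\qquad
\Delta\coloneqq27+2\Phi'-3\Phi'',\qquad
M\coloneqq6\Phi-33\Phi'+54\Phi''+(\Phi'')^2.
\]
Let $Q_c$ be the radius of convergence of $\Phi$. The number $M_c\coloneqq M(Q_c)$ is finite and positive (see Lemma~\ref{lem:genus0}).

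\begin{introthm}[Theorems~\ref{thm:hurwitz} and~\ref{thm:severi}]
Under the substitution $Q=we^{-w}$, we have
\[
\calH^k_g=\frac{\mathcal{P}^k_g(w)}{(1-w)^{2g-2+k}},
\]
where $\mathcal{P}^k_g$ is a polynomial of degree at most $(3g-3+k)/2$ and $\mathcal{P}^k_g(1)=2^{3g-3-k}\sfK_k$. The only singularity of $\calS^k_g$ on $|Q|\leq Q_c$ is $Q_c$, and
\[
\lim_{Q\to Q_c}\Delta^{2g-2+k}\calS^k_g=3^kM_c^{2g-2}\,\sfK_k.
\]
\end{introthm}

Our second result gives the large-degree limits in every codimension.

\begin{introthm}[Theorem~\ref{thm:limit}]
Let $\gamma=g-1+k/2$. As $d\to\infty$,
\[
\begin{aligned}
\frac{\sfS^k_{g,d}}{n_{\sfS}!}&=\frac{3^kM_c^{2g-2}}{(6M_c)^{\gamma}\,\Gamma(\gamma)}\,Q_c^{-d}d^{\gamma-1}\bigl(\sfK_k+O(d^{-1/2})\bigr),\\
\frac{\sfH^k_{g,d}}{n_{\sfH}!}&=\frac{2^{3g-3-k-\gamma}}{\Gamma(\gamma)}\,e^{d}d^{\gamma-1}\bigl(\sfK_k+O(d^{-1/2})\bigr).
\end{aligned}
\]
\end{introthm}

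Our third result concerns the sweeping curves themselves. Let $B^{\sfS}_{g,d}$ be the closure, in the space of stable maps, of the family of normalizations of irreducible plane curves of degree $d$ and genus $g$ through $3d+g-2$ general points. Let $B^{\sfH}_{g,d}$ be the closure of the family of simple covers of degree $d$ and genus $g$ whose branch divisor moves in a general pencil.

\begin{introthm}[Theorems~\ref{thm:curves} and~\ref{thm:slope}]
Define $c_1=1/12$ and
\begin{equation}\label{equ:PI}
c_g=\frac{(5g-6)(5g-4)}{12}\,c_{g-1}+\frac12\sum_{i=1}^{g-1}c_ic_{g-i},\qquad g\geq2,
\end{equation}
and set
\[
b_g\coloneqq\frac{c_g}{5g-3},\qquad
\beta_g\coloneqq\frac{c_{g-1}}2+\frac12\sum_{i=1}^{g-1}b_ib_{g-i}.
\]
For $B_d=B^{\sfS}_{g,d}$ and for $B_d=B^{\sfH}_{g,d}$, the ray of $\st_*[B_d]$ converges to the ray of $\sfK_{3g-4}$, and
\[
\lim_{d\to\infty}\frac{\delta\cdot B_d}{\lambda\cdot B_d}
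=\sigma_g\coloneqq\frac{35\beta_g}{b_g+3\beta_g}.
\]
Moreover, $\sigma_g=42/g+O(g^{-2})$ as $g\to\infty$.
\end{introthm}

Here $\lambda$ is the Hodge class and $\delta=\sum_i\delta_i$ is the boundary class of $\Mbar_g$.

\subsection{Outline of the paper}
Section~\ref{sec:reconstruction} expresses both generating series through one graph sum. In Section~\ref{sec:poles}, we locate their critical points and compute the leading poles. Section~\ref{sec:limits} deduces the limits of the virtual classes and of the sweeping curves. The limiting slope is evaluated in Section~\ref{sec:slope}.

\section{Gromov--Witten classes and reconstruction}\label{sec:reconstruction}

We first write the Givental--Teleman formula with an arbitrary vector in place of the unit. The series $\calS^k_g$ and $\calH^k_g$ then correspond to two choices of this vector.

Throughout, $\pi_m$ forgets $m$ marked points. The formula for pushforwards of $\psi$-monomials as a sum over permutations~\cite{AC96} gives
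\begin{equation}\label{equ:K}
\sfK_k=\frac1{k!}\,\pi_{k*}(\psi_1^2\cdots\psi_k^2).
\end{equation}
Every kappa monomial of top degree is an intersection number of nef classes on a fiber power of the universal curve, and $\kappa_1$ is ample. Hence $\sfK_k\cdot\kappa_1^{3g-3-k}>0$, and in particular $\sfK_k\neq0$.

\subsection{The graph sum}
Let $V$ be a vector space with a nondegenerate symmetric form $\eta$ and a skew-adjoint operator $\mu$. Let $U$ be a self-adjoint operator with distinct eigenvalues $u_i$ and orthonormal eigenvectors $\bar e_i$. Matrix entries are taken in this basis, so that $\mu_{ij}=\eta(\bar e_i,\mu\bar e_j)$. The equations
\begin{equation}\label{equ:R}
R_0=\operatorname{id},\qquad [R_{m+1},U]=(m+\mu)R_m
\end{equation}
determine a series $R(z)=\sum_mR_mz^m$. Indeed, the $m$-th equation gives the off-diagonal entries of $R_{m+1}$, and the diagonal part of the next equation gives the remaining ones. The entries are therefore polynomials in $\mu_{ij}$ and $(u_i-u_j)^{-1}$, and
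\begin{equation}\label{equ:R1}
(R_1)_{ij}=\frac{\mu_{ij}}{u_j-u_i},\qquad i\neq j.
\end{equation}

Let $y\in V$ be such that all the weights $\varepsilon_i\coloneqq\eta(y,\bar e_i)$ are nonzero. We set
\[
T_i(z)\coloneqq z\,\eta\bigl(y-R^{-1}(z)y,\bar e_i\bigr),\qquad
E_{ij}(z,z')\coloneqq\frac{\delta_{ij}-\sum_lR^{-1}(z)_{il}R^{-1}(z')_{jl}}{z+z'}.
\]
Consider a stable graph $\Gamma$ of genus $g$ without legs, with gluing map $\xi_\Gamma$ and a label $i(v)$ at each vertex. To a vertex of genus $g(v)$ and valence $n(v)$ we assign
\[
\operatorname{Cont}(v)\coloneqq\sum_{m\geq0}\frac{\varepsilon_{i(v)}^{2-2g(v)-n(v)-m}}{m!}\,
\pi_{m*}\prod_{l=1}^{m}T_{i(v)}(\psi_{n(v)+l}).
\]
We denote by $\calG^k_g(U,y)$ the component in $H^{2k}(\Mbar_g)$ of
\begin{equation}\label{equ:graph}
\sum_{\Gamma}\frac1{|\operatorname{Aut}\Gamma|}\sum_{i}\xi_{\Gamma*}
\Bigl(\prod_v\operatorname{Cont}(v)\prod_{e=\{v,v'\}}E_{i(v)i(v')}(\psi_{e,v},\psi_{e,v'})\Bigr).
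\end{equation}
This finite sum is unchanged if the $\bar e_i$ are permuted or change sign. It is thus a single-valued holomorphic function of $(U,y)$ wherever the eigenvalues are distinct and the weights are nonzero.

Now let $V=H^*(\bbP^r)$, with the Poincar\'e pairing and with $\mu=j-r/2$ on $H^{2j}$. Let $\Omega^\tau$ be the Gromov--Witten cohomological field theory shifted by $\tau\in V$, and let $U$ be quantum multiplication by the Euler field at $\tau$. We work over Puiseux series in $Q$ and assume that $U$ has distinct eigenvalues. The reconstruction theorem of Givental and Teleman~\cite{Giv01,Tel12}, in the conventions of~\cite{PPZ15}, states that
\begin{equation}\label{equ:GT}
\Omega^\tau_{g,0}=\sum_k\calG^k_g(U,\one).
\end{equation}
The class $\Omega^\tau_{g,n}(\alpha_1,\ldots,\alpha_n)$ is given by the same sum over graphs with $n$ legs, where the $l$-th leg, attached to $v$, carries $\eta(R^{-1}(\psi_l)\alpha_l,\bar e_{i(v)})$.

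\subsection{The projective plane}\label{subsec:plane}
Let $\one,H,P$ be the standard basis of $H^*(\bbP^2)$, with coordinates $t_0,t_1,t_2$. The class $A$ is the pushforward of $\ev^*P$ from the universal curve. Thus $A^n$ may be replaced by $n$ point insertions, and $\sum_k\calS^k_g=\Omega^{P}_{g,0}$.

The genus-zero potential is
\[
\tfrac12(t_0^2t_2+t_0t_1^2)+t_2^{-1}\Phi(x+t_1+3\log t_2).
\]
Its associativity equation~\cite{KM94,DI95} is
\begin{equation}\label{equ:WDVV}
\Delta\,\Phi'''=M.
\end{equation}
At $\tau=P$, the Euler field is $3H-P$, and the form $\eta(U\cdot,\cdot)$ has the matrix
\begin{equation}\label{equ:U}
\begin{pmatrix}
-1&3&0\\
3&\Phi''&6\Phi''-2\Phi'\\
0&6\Phi''-2\Phi'&27\Phi''-27\Phi'+6\Phi
\end{pmatrix}
\end{equation}
in the basis $\one,H,P$. In particular, $U$ does not involve $\Phi'''$, and $\operatorname{tr}U=\Phi''$. Since $\Phi=Q/2+O(Q^2)$, the eigenvalues are asymptotic to the three cube roots of $27Q$ as $Q\to0$. They are therefore distinct, and \eqref{equ:GT} gives
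\begin{equation}\label{equ:Sgraph}
\calS^k_g=\calG^k_g(U,\one).
\end{equation}

\subsection{The projective line}\label{subsec:line}
Let $\omega$ be the point class of $\bbP^1$. At $v\one+u\omega$, the genus-zero potential is $v^2u/2+Qe^u$. Let $w=Q+O(Q^2)$ be the solution of $w=Qe^w$, and take $\tau=w(\one+\omega)$. Then $\omega*\omega=w\one$, and $U$ is multiplication by $w\one+2\omega$. Its eigenvalues and eigenvectors are
\[
u_\pm=w\pm2\sqrt w,\qquad
\bar e_+=\frac{\omega+\sqrt w\,\one}{(2\sqrt w)^{1/2}},\qquad
\bar e_-=\frac{\omega-\sqrt w\,\one}{\mathrm{i}\,(2\sqrt w)^{1/2}}.
\]

\begin{proposition}\label{prop:Hgraph}
We have $\calH^k_g=\calG^k_g(U,\one-\omega)$.
\end{proposition}

\begin{proof}
The universal branch divisor is the pushforward of the relative canonical class of the universal map~\cite{FP02}. Hence $A$ is the pushforward of $\widehat\psi\,\ev^*\omega$, where $\widehat\psi$ is the descendant class. On the $n$-pointed space, $\widehat\psi_l$ differs from the pullback of $\widehat\psi$ by divisors on which two evaluation maps agree. Since $\omega^2=0$, we may replace $A^n$ by $n$ insertions of $\omega\widehat\psi$.

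We write $z\omega=\tau+(z\omega-\tau)$ and absorb the first summand into the shift. The ancestor--descendant relation~\cite{KM98}, \cite[Appendix~2]{CG07} replaces a descendant insertion $\alpha(\widehat\psi)$ by the ancestor insertion $[S(z)\alpha(z)]_+$ at $z=\psi$. It follows from an identity of divisor classes and the splitting axiom, so it holds for classes on $\Mbar_{g,n}$. Here $S=\operatorname{id}+S_1z^{-1}+\cdots$, and $\eta(S_1\cdot,\cdot)$ is the Hessian of the genus-zero potential. Our choice of $\tau$ gives
\[
S_1\omega=Qe^w\one+w\omega=\tau,\qquad [S(z)(z\omega-\tau)]_+=z\omega.
\]
Consequently,
\[
\sum_k\calH^k_g=\sum_{n\geq0}\frac1{n!}\,\pi_{n*}\bigl(\Omega^\tau_{g,n}(\omega,\ldots,\omega)\,\psi_1\cdots\psi_n\bigr).
\]

We now insert the graph sum. A rational vertex with at most two half-edges and $l$ legs has dimension at most $l-1$. It carries $l$ factors of $\psi$, so it contributes zero. The remaining graphs stay stable when the legs are forgotten, and the legs add
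\[
z\,\eta(R^{-1}(z)\omega,\bar e_i)=z\,\eta(\omega,\bar e_i)-z\,\eta\bigl(\omega-R^{-1}(z)\omega,\bar e_i\bigr)
\]
to $T_i(z)$. The second term changes $y$ from $\one$ to $\one-\omega$ in the definition of $T_i$. By the dilaton equation, summing over insertions of the first term replaces $\eta(\one,\bar e_i)$ by $\eta(\one-\omega,\bar e_i)$ in $\operatorname{Cont}(v)$. This summation converges formally, because $\eta(\omega,\bar e_\pm)/\eta(\one,\bar e_\pm)=\pm\sqrt w$.
\end{proof}

\section{Pole structure at the critical point}\label{sec:poles}

In both theories, the singularity comes from the vanishing of one weight, while the $R$-matrix stays regular. We compute the effect of such a zero in general and then verify the hypotheses for each target.

\subsection{A vanishing weight}
The proof of the next lemma bounds the pole order of each graph in terms of its cohomological degree. This bookkeeping is used for local curves in~\cite[Section~3.2]{GXZ26}. For integrals over $\Mbar_g$, the dominance of the $\psi^2$-insertions goes back to Itzykson--Zuber~\cite{IZ92}; see also~\cite{MZ00}.

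\begin{lemma}\label{lem:fold}
Let $U$ and $y$ depend holomorphically on a parameter $s$ near $0$. Suppose that $U(0)$ has distinct eigenvalues, that $\varepsilon_1$ has a simple zero at $s=0$, and that the other weights are nonzero there. Set
\[
a\coloneqq\sum_{j\neq1}\frac{\mu_{1j}\,\varepsilon_j}{u_j-u_1}\bigg|_{s=0}.
\]
Then $\varepsilon_1^{2g-2+k}\calG^k_g(U,y)$ is holomorphic at $s=0$, with value $a^k\sfK_k$.
\end{lemma}

\begin{proof}
The coefficients of $T_i$ and $E_{ij}$ are holomorphic at $s=0$. Consider a term of \eqref{equ:graph} of codimension $k$, with $e$ edges and $m_v$ factors of $T$ at the vertex $v$. Since $T_i(z)=O(z^2)$, we have $e+\sum_vm_v\leq k$. The numbers $2g(v)-2+n(v)$ are positive and sum to $2g-2$. The pole order of the term is therefore at most
\[
\sum_{i(v)=1}\bigl(2g(v)-2+n(v)+m_v\bigr)\leq2g-2+k-e.
\]
It can equal $2g-2+k$ only if the graph is a single vertex with label $1$ and without edges, and each of $k$ factors $T_1$ contributes its quadratic term. By \eqref{equ:R1}, the coefficient of this term at $s=0$ is $\eta(R_1y,\bar e_1)=a$. We conclude by \eqref{equ:K}.
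\end{proof}

\subsection{Polynomiality of the Hurwitz series}

\begin{theorem}\label{thm:hurwitz}
The function $\mathcal{P}^k_g(w)\coloneqq(1-w)^{2g-2+k}\calH^k_g$ is a polynomial of degree at most $(3g-3+k)/2$, and $\mathcal{P}^k_g(1)=2^{3g-3-k}\sfK_k$.
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:Hgraph}. In the basis of Section~\ref{subsec:line},
\[
\mu_{+-}=\frac1{2\mathrm{i}},\qquad
\varepsilon_+=\frac{1-\sqrt w}{(2\sqrt w)^{1/2}},\qquad
\varepsilon_-=\frac{1+\sqrt w}{\mathrm{i}\,(2\sqrt w)^{1/2}}.
\]
Since $u_+-u_-=4\sqrt w$, the matrix $w^{m/2}R_m$ is constant. The graph sum is homogeneous of degree $2-2g$ in the weights. Each of its terms of codimension $k$ is thus a constant multiple of
\[
w^{(g-1-k)/2}(1-\sqrt w)^{p}(1+\sqrt w)^{q},\qquad p+q=2-2g.
\]
The sum is rational in $\sqrt w$, and it is also a power series in $w$. It is therefore rational in $w$, with no finite pole other than $w=1$. At infinity it is $O(w^{-(g-1+k)/2})$.

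Lemma~\ref{lem:fold} applies at $w=1$, where
\[
\varepsilon_+=\frac{1-w}{2\sqrt2}+O\bigl((1-w)^2\bigr),\qquad
a=\frac{1}{2\mathrm{i}}\cdot\frac{\sqrt2}{\mathrm{i}}\cdot\frac1{-4}=\frac{\sqrt2}8.
\]
Hence $\mathcal{P}^k_g$ is a polynomial, and
\[
\mathcal{P}^k_g(1)=(2\sqrt2)^{2g-2+k}a^k\,\sfK_k=2^{3g-3-k}\sfK_k.
\]
The estimate at infinity gives the degree bound.
\end{proof}

\subsection{The critical point of the plane}
The genus-zero analysis is due to~\cite{DI95,GT16}. We include it in the form that we need. Write $Q_c=e^{x_c}$.

\begin{lemma}\label{lem:genus0}
We have $0<Q_c<\infty$, and $\Phi''$ converges at $Q_c$. Moreover:
\begin{enumerate}
\item[(i)] At every $Q\neq Q_c$ with $|Q|\leq Q_c$, the function $\Phi$ is holomorphic and $\Delta\neq0$.
\item[(ii)] The functions $x,\Phi,\Phi'$ are holomorphic in $s\coloneqq\Phi''(x_c)-\Phi''(x)$ at $s=0$, and
\[
\Delta=3s+O(s^2),\qquad x_c-x=\frac{3s^2}{2M_c}+O(s^3).
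\]
\end{enumerate}
\end{lemma}

\begin{proof}
The radius is positive by~\cite{DI95}. The series $\Phi'''$ and $M$ have positive coefficients, so \eqref{equ:WDVV} gives $\Delta>0$ for $0<Q<Q_c$. On the other hand,
\begin{equation}\label{equ:positive}
27-\Delta=\sum_{d\geq1}(3d^2-2d)\frac{N_{0,d}\,Q^d}{(3d-1)!}.
\end{equation}
Thus $Q_c<\infty$, and $\Phi,\Phi',\Phi''$ converge absolutely on the closed disk.

At a boundary point where $\Delta\neq0$, the differential equation \eqref{equ:WDVV} is regular, and its solution extends holomorphically. By Pringsheim's theorem, $Q_c$ is a singular point, so $\Delta(Q_c)=0$. At any other point of the closed disk, the real part of \eqref{equ:positive} is less than $27$, as its first term shows. This proves (i).

For real $x<x_c$, the function $s$ is strictly decreasing, and \eqref{equ:WDVV} becomes
\begin{equation}\label{equ:s}
\frac{dx}{ds}=-\frac{\Delta}{M},\qquad
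\frac{d\Phi}{ds}=-\frac{\Delta\Phi'}{M},\qquad
\frac{d\Phi'}{ds}=-\frac{\Delta\Phi''}{M}.
\end{equation}
This system is regular at $s=0$, because $M_c>0$. Its right-hand sides vanish there, so $\Delta=3s+O(s^2)$. Integrating the first equation proves (ii).
\end{proof}

The graph sum could also become singular where two eigenvalues meet. We show that this does not happen. Let $C$ be quantum multiplication by $H$, and let $D\coloneqq\prod_{i<j}(u_i-u_j)^2$.

\begin{proposition}\label{prop:disc}
The function $D$ has no zero on $0<|Q|\leq Q_c$, and
\begin{equation}\label{equ:weights}
\Delta^2=-D\,(\varepsilon_1\varepsilon_2\varepsilon_3)^2.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{equ:U},
\[
U\one=3H-P,\qquad U^2\one=\rho\one+(2\Phi'-3\Phi'')H+9P,
\]
where $\rho=21\Phi'-9\Phi''-6\Phi$. The determinant of $\one,U\one,U^2\one$ in the basis $\one,H,P$ is therefore $\Delta$. In the basis $\bar e_i$, it is $\varepsilon_1\varepsilon_2\varepsilon_3$ times a Vandermonde determinant. The Gram determinants of the two bases are $-1$ and $1$, which gives \eqref{equ:weights}.

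The same formulas show that
\begin{equation}\label{equ:C}
\Delta\,C=U^2+9U-\rho.
\end{equation}
Homogeneity of the potential gives the standard identity~\cite{Dub96}
\begin{equation}\label{equ:flat}
U'=C+[C,\mu].
\end{equation}
The commutator has zero diagonal, so $u_i'$ is the eigenvalue of $C$ on $\bar e_i$. By \eqref{equ:C}, we obtain $\Delta(u_i-u_j)'=(u_i+u_j+9)(u_i-u_j)$. Summing the logarithmic derivatives yields
\[
\Delta\,D'=(4\Phi''+54)D,\qquad\text{or equivalently}\qquad
\frac{dD}{ds}=-\frac{4\Phi''+54}{M}\,D.
\]
The first linear equation is regular wherever $Q\neq0$ and $\Delta\neq0$. The second is regular at $s=0$. Since $D$ is not identically zero, Lemma~\ref{lem:genus0} shows that it vanishes nowhere on $0<|Q|\leq Q_c$.
\end{proof}

\begin{theorem}\label{thm:severi}
The series $\calS^k_g$ is holomorphic at every $Q\neq Q_c$ with $|Q|\leq Q_c$. The function $\Delta^{2g-2+k}\calS^k_g$ is holomorphic in $s$ at $s=0$, with value $3^kM_c^{2g-2}\sfK_k$.
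\end{theorem}

\begin{proof}
Near $Q=0$, the right-hand side of \eqref{equ:Sgraph} is a convergent Puiseux series, so the power series $\calS^k_g$ converges. Lemma~\ref{lem:genus0}(i) and Proposition~\ref{prop:disc} then give the first assertion.

At $s=0$, the operator $U$ is holomorphic and has distinct eigenvalues. Since $\Delta$ has a simple zero, \eqref{equ:weights} shows that exactly one weight, say $\varepsilon_1$, vanishes, and that its zero is simple. Lemma~\ref{lem:fold} applies, and it remains to compute $a$ and the derivative of $\varepsilon_1$.

We denote $s$-derivatives by dots. The operator $\dot xC$ is holomorphic by \eqref{equ:s} and \eqref{equ:C}, and its eigenvalues are $\dot u_i$. Pairing $C\one=H$ with $\bar e_i$ gives
\begin{equation}\label{equ:udot}
\varepsilon_i\dot u_i=\dot x\,\eta(H,\bar e_i).
\end{equation}
At $s=0$ we have $\dot x=0$, so $\dot u_2=\dot u_3=0$. Since $\operatorname{tr}U=\Phi''$, it follows that $\dot u_1=-1$ there. Differentiating $U\bar e_1=u_1\bar e_1$ and using \eqref{equ:flat}, we find
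\[
(u_1-u_j)\,\eta(\bar e_j,\dot{\bar e}_1)=(\dot u_j-\dot u_1)\mu_{j1},\qquad j\neq1.
\]
As $\eta(\bar e_1,\dot{\bar e}_1)=0$ and $\mu_{j1}=-\mu_{1j}$, this gives
\[
\dot\varepsilon_1(0)=\sum_{j\neq1}\frac{\varepsilon_j\,\mu_{j1}}{u_1-u_j}\bigg|_{s=0}=a.
\]

The vector $\bar e_1(0)$ is orthogonal to $\one$, so it lies in the span of $\one$ and $H$. It has norm one, so we may choose its sign such that $\eta(H,\bar e_1(0))=1$. The linear terms of \eqref{equ:udot} for $i=1$ now give $a=3/M_c$. Therefore $\varepsilon_1=\Delta/M_c+O(s^2)$, and the required value is $M_c^{2g-2+k}a^k\sfK_k=3^kM_c^{2g-2}\sfK_k$.
\end{proof}

\section{Large-degree limits}\label{sec:limits}

We first extract the coefficients of the two series. In dimension one, we then remove the contributions of contracted elliptic tails. All estimates refer to a fixed norm on $H^*(\Mbar_g)$, and the implied constants depend on $g$.

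\subsection{Virtual cycles}
We use the transfer theorem of Flajolet--Odlyzko~\cite[Theorems~VI.1 and~VI.3]{FS09}. Let $f$ be holomorphic in a disk of radius greater than $r$, slit along $[r,\infty)$. If
\[
f=(1-Q/r)^{-\gamma}\bigl(c+O(|1-Q/r|^{1/2})\bigr)\qquad\text{as }Q\to r,
\]
with $\gamma>0$, then
\[
[Q^d]f=\frac{r^{-d}d^{\gamma-1}}{\Gamma(\gamma)}\bigl(c+O(d^{-1/2})\bigr).
\]

\begin{theorem}\label{thm:limit}
With $\gamma=g-1+k/2$, we have
\[
\begin{aligned}
{[Q^d]}\,\calS^k_g&=\frac{3^kM_c^{2g-2}}{(6M_c)^{\gamma}\,\Gamma(\gamma)}\,Q_c^{-d}d^{\gamma-1}\bigl(\sfK_k+O(d^{-1/2})\bigr),\\
{[Q^d]}\,\calH^k_g&=\frac{2^{3g-3-k-\gamma}}{\Gamma(\gamma)}\,e^{d}d^{\gamma-1}\bigl(\sfK_k+O(d^{-1/2})\bigr).
\end{aligned}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:genus0}(ii), $s$ is a holomorphic function of $(1-Q/Q_c)^{1/2}$ near $Q_c$, and
\[
\Delta=\bigl(6M_c(1-Q/Q_c)\bigr)^{1/2}+O(1-Q/Q_c).
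\]
Theorem~\ref{thm:severi} and compactness of the circle $|Q|=Q_c$ give a continuation of $\calS^k_g$ to a slit disk. The transfer theorem yields the first formula.

The tree function $w(Q)$ is holomorphic and different from $1$ outside $[e^{-1},\infty)$. It satisfies $1-w=\bigl(2(1-eQ)\bigr)^{1/2}+O(1-eQ)$. The second formula thus follows from Theorem~\ref{thm:hurwitz}.
\end{proof}

\subsection{Sweeping curves}
Attaching an elliptic tail to a fixed curve $Y$ of genus $g-1$ gives a map $Y\times\Mbar_{1,1}\to\Mbar_g$. Let $\ell_1$ be the pushforward of the class of $\{p\}\times\Mbar_{1,1}$, and let $\ell_2$ be the pushforward of the Hodge class of $\Mbar_{1,1}$. These curve classes depend only on $g$.

We recall the deformation theory of a contracted tail; see~\cite{Pan99}. Let $f\colon Y\to\bbP^r$ be an unobstructed map which is immersive at $p$, and attach a contracted genus-one tail $Z$ at $p$. The obstruction space of the resulting map is the cokernel of
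\[
T_pY\otimes T_pZ\longrightarrow T_{f(p)}\bbP^r\otimes H^1(Z,\mathcal O_Z),
\]
the map induced by $df_p$. It is therefore
\begin{equation}\label{equ:obs}
N_{f,p}\otimes H^1(Z,\mathcal O_Z),
\end{equation}
where $N_f$ is the normal sheaf. Its rank $r-1$ equals the excess dimension of the stratum of such maps. Near such a point, the space of stable maps is thus smooth and coincides with this stratum.

\begin{proposition}\label{prop:ghostS}
For large $d$, we have
\[
\sfS^{3g-4}_{g,d}=\st_*[B^{\sfS}_{g,d}]+N_{g-1,d}\bigl((3d+2g-4)\ell_1-\ell_2\bigr)
\]
and
\[
\delta_0\cdot B^{\sfS}_{g,d}\geq\Bigl(\binom{d-1}2-g+1\Bigr)N_{g-1,d}.
\]
\end{proposition}

\begin{proof}
Irreducible plane curves of degree $e$ and geometric genus $h$ form a family of dimension $3e+h-1$, whose general member is nodal; see~\cite{CH98}. Let $W$ be the space of stable maps whose image contains $3d+g-2$ general points. If the reduced image of such a map has $c$ components, of degrees $d_j$ and geometric genera $g_j$, then
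\[
3d+g-2\leq3\sum_jd_j+\sum_jg_j-c,\qquad \sum_jd_j\leq d,\qquad\sum_jg_j\leq g.
\]
Hence $\sum_jd_j=d$, and $(c,\sum_jg_j)$ is one of $(1,g)$, $(2,g)$ and $(1,g-1)$.

The first case gives a dense open part of $B^{\sfS}_{g,d}$. Its general point is an unobstructed immersion, and the point conditions are transverse there by Kleiman's theorem. Thus $B^{\sfS}_{g,d}$ has multiplicity one in the virtual cycle.

In the other two cases there are finitely many images, and all of them are nodal. The second case gives finitely many maps. In the third case, let $f\colon Y\to\bbP^2$ be one of the $N_{g-1,d}$ normalizations. The domain is obtained from $Y$ either by gluing the two preimages of a node or by attaching a contracted genus-one tail.

The maps with a tail form a smooth connected component $Y\times\Mbar_{1,1}$ of $W$, with obstruction bundle \eqref{equ:obs}. Since $\deg N_f=3d+2g-4$, this component contributes $(3d+2g-4)\ell_1-\ell_2$. This proves the first formula.

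The local dimension of $W$ is everywhere at least its virtual dimension, which is one. The finitely many maps obtained by gluing therefore lie on $B^{\sfS}_{g,d}$. Each has no automorphisms and contributes at least one to $\delta_0\cdot B^{\sfS}_{g,d}$. Counting the nodes of the images gives the inequality.
\end{proof}

Let $h_{g,d}$ be the number of connected simple covers of degree $d$ and genus $g$ with given branch points, and set $b\coloneqq2d+2g-2$.

\begin{proposition}\label{prop:ghostH}
For large $d$, we have
\[
\sfH^{3g-4}_{g,d}=\st_*[B^{\sfH}_{g,d}]+(2b-2)\,d\,h_{g-1,d}\,\ell_1,\qquad
\delta_0\cdot B^{\sfH}_{g,d}\geq(2b-2)\binom d2h_{g-1,d}.
\]
\end{proposition}

\begin{proof}
Let $W$ be the preimage of a general line under the branch morphism to $\bbP^b$. The line meets the discriminant transversely in $2b-2$ points, and each of the corresponding divisors has a single double point. A connected contracted part of arithmetic genus $h$, attached at $\nu$ nodes, contributes at least $2h-2+2\nu$ to the branch divisor~\cite{FP02}. By stability, the only contracted parts occurring in $W$ are genus-one tails attached at an unramified point over the double point.

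Thus $W$ is one-dimensional. It consists of $B^{\sfH}_{g,d}$ and $(2b-2)\,d\,h_{g-1,d}$ copies of $\Mbar_{1,1}$. The branch morphism is \'etale at simple covers. Along the other components, \eqref{equ:obs} vanishes and the space of stable maps is smooth over the discriminant. Every component therefore has multiplicity one.

Over each of the $2b-2$ points, gluing two sheets of a cover of genus $g-1$ gives $\binom d2h_{g-1,d}$ maps with irreducible nodal domain. As in Proposition~\ref{prop:ghostS}, they lie on $B^{\sfH}_{g,d}$, and the inequality follows.
\end{proof}

\begin{theorem}\label{thm:curves}
For $k=3g-4$, the formulas of Theorem~\ref{thm:limit} remain valid when $\sfS^k_{g,d}$ and $\sfH^k_{g,d}$ are replaced by $\st_*[B^{\sfS}_{g,d}]$ and $\st_*[B^{\sfH}_{g,d}]$.
\end{theorem}

\begin{proof}
Let $B$ be either of the two curve classes, and let $B^{\mathrm{vir}}$ be the corresponding virtual class. Propositions~\ref{prop:ghostS} and~\ref{prop:ghostH} give
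\[
\|B^{\mathrm{vir}}-B\|=O(d^{-1}\,\delta_0\cdot B)=O(d^{-1}\|B\|).
\]
Hence $B=B^{\mathrm{vir}}+O(d^{-1}\|B^{\mathrm{vir}}\|)$, and this error is absorbed by the one in Theorem~\ref{thm:limit}.
\end{proof}

\section{The limiting slope and Painlev\'e~I}\label{sec:slope}

It remains to intersect $\sfK\coloneqq\sfK_{3g-4}$ with the divisor classes of $\Mbar_g$. We do this using the Witten--Kontsevich theorem~\cite{Wit91,Kon92}, and then let the genus grow.

\subsection{Intersection numbers}
We write
\[
\dbl{\tau_{a_1}\cdots\tau_{a_n}}_h\coloneqq\sum_{m\geq0}\frac1{m!}\langle\tau_{a_1}\cdots\tau_{a_n}\tau_2^m\rangle_h.
\]
For dimension reasons, at most one term of this sum is nonzero, and $\dbl{\tau_0}_0=\dbl{\tau_0^2}_0=0$.

\begin{proposition}\label{prop:numbers}
We have
\[
\delta_0\cdot\sfK=\frac{c_{g-1}}2,\qquad
\delta_i\cdot\sfK=b_ib_{g-i}\quad(0<i<g/2),
\]
and $\delta_{g/2}\cdot\sfK=b_{g/2}^2/2$ for even $g$. Moreover,
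\[
\delta\cdot\sfK=\beta_g,\qquad \lambda\cdot\sfK=\frac{b_g+3\beta_g}{35}.
\]
\end{proposition}

\begin{proof}
For $h\geq1$ and $2h-2+n>0$, the string and dilaton equations give
\begin{equation}\label{equ:string}
\dbl{\tau_0^{n+1}}_h=\dbl{\tau_0^n\tau_1}_h=(5h-5+2n)\dbl{\tau_0^n}_h.
\end{equation}
The first KdV equation reads
\[
\dbl{\tau_0\tau_1}_h=\frac1{12}\dbl{\tau_0^4}_{h-1}+\frac12\sum_{i=0}^h\dbl{\tau_0^2}_i\dbl{\tau_0^2}_{h-i}.
\]
Since $\dbl{\tau_0}_1=1/24$, the numbers $\dbl{\tau_0^2}_h$ satisfy \eqref{equ:PI} and its initial condition. This is the Painlev\'e~I recursion of~\cite{IZ92}. Thus
\[
\dbl{\tau_0^2}_h=c_h,\qquad\dbl{\tau_0}_h=b_h.
\]
Pulling the boundary divisors back to $\Mbar_{g,3g-4}$ and using \eqref{equ:K} now gives the formulas for $\delta_i$ and $\delta$.

The pullback of $\kappa_1$ is $\kappa_1-\sum_l\psi_l$, so
\[
\kappa_1\cdot\sfK=\dbl{\tau_2}_g-\dbl{\tau_3}_g.
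\]
The quadratic part of the Virasoro constraint $L_1$~\cite{DVV91} is exactly $\beta_g$, and the constraint becomes
\[
15\dbl{\tau_2}_g=35\dbl{\tau_3}_g+\beta_g.
\]
Set $I_g\coloneqq\langle\tau_2^{3g-3}\rangle_g/(3g-3)!$. Then $\dbl{\tau_2}_g=(3g-3)I_g$, while $b_g=(5g-5)I_g$ by \eqref{equ:string}. Hence $\dbl{\tau_2}_g=3b_g/5$, and
\[
35\,\kappa_1\cdot\sfK=12b_g+\beta_g.
\]
Mumford's relation $12\lambda=\kappa_1+\delta$ gives the formula for $\lambda$.
\end{proof}

\subsection{Large genus}

\begin{lemma}\label{lem:growth}
As $g\to\infty$, we have $\sum_{i=1}^{g-1}c_ic_{g-i}=O(c_{g-1})$.
\end{lemma}

\begin{proof}
Write $c_g=(25/12)^g\,((g-1)!)^2\,v_g$, so that $v_2=49/1250$. For $g\geq3$, we separate the terms $i=1$ and $i=g-1$ in \eqref{equ:PI}. Since $(5g-6)(5g-4)+1=25(g-1)^2$, we obtain
\[
v_g=v_{g-1}+\frac12\sum_{i=2}^{g-2}\Bigl(\frac{(i-1)!\,(g-i-1)!}{(g-1)!}\Bigr)^2v_iv_{g-i}.
\]
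In this sum, $(i-1)!\,(g-i-1)!\leq(g-3)!$. Moreover,
\[
\sum_{g\geq4}\frac{g-3}{2(g-1)^2(g-2)^2}\leq\frac16\sum_{g\geq4}\frac1{(g-1)(g-2)}=\frac1{12}.
\]
Induction therefore gives $v_2\leq v_g\leq1$ for $g\geq2$. By the same factorial bound, the terms with $2\leq i\leq g-2$ in the statement sum to $O(c_{g-1}/g)$. The two remaining terms sum to $c_{g-1}/6$.
\end{proof}

\begin{theorem}\label{thm:slope}
The slopes of $B^{\sfS}_{g,d}$ and of $B^{\sfH}_{g,d}$ are both equal to
\[
\sigma_g+O(d^{-1/2}),\qquad \sigma_g=\frac{35\beta_g}{b_g+3\beta_g}.
\]
As $g\to\infty$, we have $\sigma_g=42/g+O(g^{-2})$.
\end{theorem}

\begin{proof}
Since $\lambda\cdot\sfK>0$, the first assertion follows from Theorem~\ref{thm:curves} and Proposition~\ref{prop:numbers}. For $0<i<g$, we have $(5i-3)(5g-5i-3)\geq g$. Lemma~\ref{lem:growth} and \eqref{equ:PI} therefore give
\[
\beta_g=\frac{c_{g-1}}2\bigl(1+O(g^{-1})\bigr),\qquad
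b_g=\frac{5g}{12}\,c_{g-1}\bigl(1+O(g^{-1})\bigr).
\]
Thus $b_g/\beta_g=5g/6+O(1)$, and $\sigma_g=35/(5g/6+O(1))$.
\end{proof}

\begin{remark}
The first values are
\[
\sigma_2=\frac{49}5,\qquad\sigma_3=\frac{1785}{223},\qquad\sigma_4=\frac{50771}{7530}.
\]
In genus two, the degrees of $\lambda,\delta_0,\delta_1$ on $\sfK$ are $5/1152$, $48/1152$ and $1/1152$, in agreement with the relation $10\lambda=\delta_0+2\delta_1$.

For covers of the smallest sweeping degree, Harris--Morrison~\cite{HM90} obtained the heuristic estimate $576/(5g)$. Theorem~\ref{thm:slope} treats the opposite end of the range. For large $g$, and for all sufficiently large $d$, both constructions give less than the bound $60/(g+4)$ of~\cite{Pan12}. In particular, letting the degree tend to infinity does not recover the order $(\log g)^{-2}$ of~\cite{BG26}.
\end{remark}

\section*{List of notations}
\begingroup\small
\noindent
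\begin{tabular}{@{}p{0.2\textwidth}p{0.75\textwidth}@{}}
$\sfS^k_{g,d}$, $\sfH^k_{g,d}$ & Virtual Severi and Hurwitz classes of codimension $k$.\\
$\calS^k_g$, $\calH^k_g$ & Their generating series.\\
$B^{\sfS}_{g,d}$, $B^{\sfH}_{g,d}$ & The sweeping curves.\\
$\sfK_k$ & Component of $\exp(\sum_j\kappa_j/j)$ of codimension $k$.\\
$U$, $u_i$, $\bar e_i$ & Multiplication by the Euler field, its eigenvalues and eigenvectors.\\
$\varepsilon_i$, $\calG^k_g(U,y)$ & The weights $\eta(y,\bar e_i)$ and the graph sum \eqref{equ:graph}.\\
$\Phi$, $\Delta$, $M$ & Genus-zero series of $\bbP^2$, with $\Delta\Phi'''=M$.\\
$Q_c$, $M_c$, $s$ & Critical point of $\Phi$, value of $M$ there, and local parameter.\\
$w$ & Tree function, $Q=we^{-w}$.\\
$c_g$, $b_g$, $\beta_g$, $\sigma_g$ & Painlev\'e~I constants and the limiting slope.
\end{tabular}
\endgroup

\begin{thebibliography}{GXZ26}

\bibitem[AC96]{AC96} E.~Arbarello and M.~Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. \textbf{5} (1996).

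\bibitem[BG26]{BG26} B.~Bakker and S.~Grushevsky, \emph{The asymptotic slopes of $\Mbar_g$ and $\overline{\mathcal A}_g$}, arXiv:2612.02343.

\bibitem[CH98]{CH98} L.~Caporaso and J.~Harris, \emph{Counting plane curves of any genus}, Invent. Math. \textbf{131} (1998).

\bibitem[CFM13]{CFM13} D.~Chen, G.~Farkas, and I.~Morrison, \emph{Effective divisors on moduli spaces of curves and abelian varieties}, arXiv:1205.6138.

\bibitem[CG07]{CG07} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. \textbf{165} (2007).

\bibitem[DI95]{DI95} P.~Di Francesco and C.~Itzykson, \emph{Quantum intersection rings}, in The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995.

\bibitem[DVV91]{DVV91} R.~Dijkgraaf, H.~Verlinde, and E.~Verlinde, \emph{Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity}, Nuclear Phys. B \textbf{348} (1991).

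\bibitem[Dub96]{Dub96} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. \textbf{1620}, Springer, 1996.

\bibitem[FP02]{FP02} B.~Fantechi and R.~Pandharipande, \emph{Stable maps and branch divisors}, Compositio Math. \textbf{130} (2002).

\bibitem[Fed07]{Fed07} M.~Fedorchuk, \emph{Linear sections of the Severi variety and moduli of curves}, preprint, 2007.

\bibitem[FS09]{FS09} P.~Flajolet and R.~Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, 2009.

\bibitem[Giv01]{Giv01} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001).

\bibitem[GJV01]{GJV01} I.~Goulden, D.~Jackson, and R.~Vakil, \emph{The Gromov--Witten potential of a point, Hurwitz numbers, and Hodge integrals}, Proc. London Math. Soc. \textbf{83} (2001).

\bibitem[GT16]{GT16} S.~Guo and G.~Tian, \emph{Asymptotic of enumerative invariants in $\mathbb{CP}^2$}, preprint, 2016.

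\bibitem[GXZ26]{GXZ26} S.~Guo, J.~Xu, and Q.~Zhang, \emph{Structure of higher-genus open-closed Gromov--Witten theory of $\mathcal O_{\bbP^1}(p-1)\oplus\mathcal O_{\bbP^1}(-p-1)$}, preprint, 2026.

\bibitem[Guz05]{Guz05} D.~Guzzetti, \emph{The singularity of Kontsevich's solution for $QH^*(\mathbb{CP}^2)$}, Math. Phys. Anal. Geom. \textbf{8} (2005).

\bibitem[HM90]{HM90} J.~Harris and I.~Morrison, \emph{Slopes of effective divisors on the moduli space of stable curves}, Invent. Math. \textbf{99} (1990).

\bibitem[IZ92]{IZ92} C.~Itzykson and J.-B.~Zuber, \emph{Combinatorics of the modular group II: the Kontsevich integrals}, Internat. J. Modern Phys. A \textbf{7} (1992).

\bibitem[Kon92]{Kon92} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992).

\bibitem[KM94]{KM94} M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994).

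\bibitem[KM98]{KM98} M.~Kontsevich and Yu.~Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. \textbf{196} (1998).

\bibitem[MZ00]{MZ00} Yu.~Manin and P.~Zograf, \emph{Invertible cohomological field theories and Weil--Petersson volumes}, Ann. Inst. Fourier \textbf{50} (2000).

\bibitem[Pan99]{Pan99} R.~Pandharipande, \emph{Hodge integrals and degenerate contributions}, Comm. Math. Phys. \textbf{208} (1999).

\bibitem[Pan12]{Pan12} R.~Pandharipande, \emph{Descendent bounds for effective divisors on $\overline M_g$}, J. Algebraic Geom. \textbf{21} (2012); arXiv:0805.0601.

\bibitem[PPZ15]{PPZ15} R.~Pandharipande, A.~Pixton, and D.~Zvonkine, \emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[Tel12]{Tel12} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

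\bibitem[Wit91]{Wit91} E.~Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surv. Differ. Geom. \textbf{1} (1991).

\bibitem[Zvo04]{Zvo04} D.~Zvonkine, \emph{An algebra of power series arising in the intersection theory of moduli spaces of curves and in the enumeration of ramified coverings of the sphere}, preprint, 2004.

\end{thebibliography}

\end{document}
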